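\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Ground state uniqueness and susceptibility of the fully frustrated
quantum checkerboard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum Heisenberg antiferromagnet on a rectangular
pyrochlore checkerboard with an even number of sites has exactly one ground
state, unless the lattice is a single tetrahedron. The spin is arbitrary and
the boundary conditions may be free or periodic. This settles a question left
open by Lieb and Schupp. On the torus we lower their bound $1/8$ on the
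susceptibility, at every positive temperature, to the susceptibility of the
spherical model; in particular the Curie--Weiss law is an upper bound. We also
show, uniformly in the volume, that a local observable that is odd under
reflection combined with time reversal has a susceptibility that grows at most
like a power of $\ln(1/T)$. It follows that the margin below $1/8$ closes at
most logarithmically as $T\to0$.
\end{abstract}

\maketitle

Antiferromagnets built from site-sharing tetrahedra have an enormous number of
classical ground states \cite{And,MC}, and a basic question is how much of this
degeneracy survives in quantum mechanics. On a connected bipartite lattice with
sublattices of equal size the ground state is a unique singlet \cite{Mar,LM},
but the proof rests on a sign rule that frustration destroys. For the pyrochlore
checkerboard, the planar lattice of site-sharing tetrahedra, the answer has so
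far been sought in approximations and in numerical work, which indicates
plaquette order for spin $1/2$ \cite{FMSL}.

The exact results on this lattice are due to Lieb and Schupp \cite{LS}. They used
reflection positivity to show that at least one ground state is a singlet. With
periodic boundary conditions they showed that all ground states are singlets,
and that the susceptibility per site is at most $1/8$ at every temperature. They
left the number of ground states undetermined, and in \cite{LS2} they singled
out the degeneracy of frustrated quantum systems as an important open problem.
Their method has since been carried over to other interactions \cite{Woj,Tan},
again without control of the degeneracy. Uniqueness is known for certain
frustrated spin-$1/2$ ladders, which have a sign rule \cite{Hak}. There are also
abstract results: strict reflection positivity implies uniqueness \cite{Sop},
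and the degeneracy of a reflection positive hamiltonian is governed by the
conserved operators that act on one half of the system \cite{LZ}. The difficulty
on the checkerboard is that the bonds across a mirror line involve only sums of
two spins, so that the existence of such operators has to be excluded.

In this letter we establish three results, for every intrinsic spin $s$.
(I)~The ground state is unique, and hence a singlet, with periodic or with free
boundary conditions. (II)~On the torus the susceptibility $\chi$ is at most that
of the spherical model, and in particular
\begin{equation}
\frac1\chi\ \ge\ 6+\frac{T}{2\kappa}+\sqrt{4+\frac{T^2}{4\kappa^2}}\ >\ 8,
\qquad \kappa=\frac{s(s+1)}3 .
\label{explicit}
\end{equation}
(III)~Uniqueness has a quantitative counterpart that does not depend on the
volume: local observables that are odd under a reflection have very little
spectral weight at low energy. At low temperature $T=1/\beta$ this improves
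(\ref{explicit}) to
\begin{equation}
\frac1\chi\ \ge\ 8+\frac{c_s}{\ln^{16}(2+\beta)}
\label{log}
\end{equation}
on all tori with sides at least $6$, where $c_s>0$ depends only on $s$.

Take an $L_1\times L_2$ array of $\Lambda$ sites. Each direction is either free,
or periodic and of even length. Shade the unit squares as on a chessboard, in
either of the two ways. As in \cite{LS}, the sites of a shaded square are called
a \emph{box}. At a free edge we keep the shaded squares that stick out of the
lattice, as boxes of one or two sites, so that every site lies in exactly two
boxes. Write $\bS_P=\sum_{p\in P}\bs_p$ for a set $P$ of sites, and let $W_{pq}$
be the number of boxes that contain both $p$ and $q$. The hamiltonian is
\begin{equation}
H=\frac12\sum_{\text{boxes }x}\bS_x^2=\frac12\sum_{p,q}W_{pq}\,\bs_p\cdot\bs_q .
\label{H}
\end{equation}
Up to a constant, this is the antiferromagnet with unit coupling on the nearest
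neighbor bonds and on the diagonals of the shaded squares.

If all sites lie in one box of four, that is, for a single shaded square and for
the $2\times2$ torus, the energy depends only on the total spin and there are
$2s+1$ ground states. We shall show that these are the only exceptions.

(I) \emph{On every other such lattice with $\Lambda$ even, $H$ has exactly one
ground state.}

A unique ground state is invariant under spin rotations, so it is a singlet and
$\la\bs_p\ra=0$ at every site.

Since $\Lambda$ is even, one direction, say the horizontal one, has even length.
There is then a reflection $\theta$ in a vertical line that contains no sites
(two lines, if the direction is periodic). It exchanges a left half $L$ with a
right half and maps each box that it cuts to itself. Following \cite{LS}, we write
a state as $\sum c_{ij}\,\psi_i\otimes(\psi_j)_{\rm rot}$. Here the $\psi_i$ are
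the product basis of $s^3$ eigenstates of one half, and ``rot'' is the rotation by
$\pi$ about the 2-axis. For $p\in L$ the spin $\bs_p$ acts on the matrix $c$ as
$c\mapsto\bs_pc$, and $\bs_{\theta p}$ acts as $c\mapsto-c\,\bs_p$. Therefore
\begin{equation}
Hc=hc+ch-\sum_k t_k\,c\,t_k,\qquad h=\frac12\sum_x\bS_{x\cap L}^2 ,
\label{matrix}
\end{equation}
where the Hermitean matrices $t_k$ run through the three components of
$\bS_{x\cap L}$ for all boxes $x$ that are cut. Let $\cA$ be the algebra generated
by $1$, $h$ and the $t_k$.

We begin with Lieb's argument for the Hubbard model \cite{L}. The antiunitary map
$\Theta c=c^\dagger$ commutes with $H$, so the ground states are spanned by
Hermitean matrices. If $c$ is Hermitean with eigenvalues $c_i$, then
$\tr c\,t_kc\,t_k=\sum c_ic_j|(t_k)_{ij}|^2$ in its eigenbasis. Replacing $c$ by
$|c|$ thus preserves the norm and does not raise the energy. So the positive and
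negative parts $c^\pm$ of a Hermitean ground state lie in the ground state space.
Next, let $c\ge0$ be a ground state and $cv=0$. The eigenvalue equation gives
$\sum_k\la t_kv,c\,t_kv\ra=0$, hence $c\,t_kv=0$, and then $chv=0$. The kernel and
the range of $c$ are therefore invariant under $\cA$. We conclude:

($*$) \emph{If $c\neq0$ is a traceless Hermitean ground state, then the ranges of
$c^+$ and $c^-$ are nonzero, orthogonal, and invariant under $\cA$.}

A degenerate ground state space contains such a $c$. Uniqueness therefore follows
whenever $\cA$ is the full matrix algebra.

To see that it is, we recover the single spins one after another, much as in the
``infection'' arguments of quantum control theory \cite{BBBG}. For disjoint
$P,Q\subset L$, and with $\mathbf V_p=\sum_{q\in L,\,q\ne p}W_{pq}\bs_q$, the
commutation relations give
\begin{align}
[S_P^a,[S_Q^b,h]]&=\!\!\sum_{p\in P,\,q\in Q}\!\!W_{pq}
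\bigl(s_p^bs_q^a-\delta_{ab}\,\bs_p\cdot\bs_q\bigr),
\label{PQ}\\
[s_p^a,[s_p^b,h]]&=\delta_{ab}\,\bs_p\cdot\mathbf V_p-s_p^bV_p^a .
\label{pV}
\end{align}
Summing over $a=b$ isolates the scalar products. So each of the nine remaining
terms is a linear combination of the left sides. This yields two rules, in which
a vector is said to lie in $\cA$ if its components do.

(A) If $\bS_P,\bS_Q\in\cA$, and the disjoint sets $P$ and $Q$ are joined by exactly
one bond $pq$, then $\bs_p\in\cA$. Indeed, all $s_p^as_q^b$ lie in $\cA$, and
\begin{equation}
\sum_b\,[s_p^1s_q^b,\,s_p^2s_q^b]=i\,s(s+1)\,s_p^3 ,
\label{single}
\end{equation}
with the same identity for cyclic permutations of $1,2,3$.

(B) If $\bs_p\in\cA$ then $\mathbf V_p\in\cA$, because
$\sum_bs_p^b\,(s_p^bV_p^a)=s(s+1)V_p^a$.

Number the columns of $L$ starting from the mirror. The boxes on the mirror side
of a column divide it into \emph{blocks} of one or two sites, and the block spins
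of the first column are among the $t_k$. Call a direction \emph{short} if it has
length $2$, or if it is periodic of length $4$, and suppose that the vertical
direction is not short. Then either the columns are single sites, or every block
is joined to a neighboring block of its column by exactly one bond. If the block
spins of a column lie in $\cA$, rule (A) puts one spin of each block in $\cA$, and
the other follows by subtraction. Now apply (B) to a site $p$ of this column and
subtract from $\mathbf V_p$ the spins that are already known. What remains is a
block spin of the next column, and each of these is obtained in this way. By
induction $\cA$ contains every spin of $L$, and so it is the full matrix algebra.

A short direction has even length. If only the vertical direction is short we may
therefore exchange the two directions. It remains to treat the lattices on which
both are short.

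If one direction is periodic of length $2$, take it to be horizontal. Then $L$ is
one column and all boxes are cut. Except on the $2\times2$ torus, every site $p$
is the intersection of the left parts $P,Q$ of its two boxes, and
$[S_P^1,S_Q^2]=is_p^3$ and its cyclic permutations show that $\bs_p\in\cA$. For
the unshaded $2\times2$ square, and for the periodic ladder of length $4$, place
the mirror lines through unshaded squares. Then every spin of $L$ is itself among
the $t_k$.

This leaves the $4\times4$ torus, where $\cA$ is not the full algebra. Its eight
boxes form two families of four, and each box of one family shares exactly one site
with each box of the other. Hence $H$ is invariant under all permutations of either
family, and under an exchange of the families. The mirror cuts the boxes
$r=1,\dots,4$ of the first family. The half $L$ consists of two boxes of the second
family, with spins $\mathbf u_r$ and $\mathbf v_r$, and the $t_k$ are the components
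of $\mathbf u_r+\mathbf v_r$. Put $\mathbf d_r=\mathbf u_r-\mathbf v_r$, and let
$\sigma$ exchange $\mathbf u_r$ with $\mathbf v_r$ for all $r$.

By (\ref{PQ}), $\cA$ contains $u_r^au_{r'}^b+v_r^av_{r'}^b$ for $r\ne r'$, hence
$d_r^ad_{r'}^b$, and hence $d_r^ad_r^b\,\mathbf d_{r'}^2$. The operator
$\mathbf d_{r'}^2=4s(s+1)-(\mathbf u_{r'}+\mathbf v_{r'})^2\ge2s$ is invertible in
$\cA$, so $d_r^ad_r^b\in\cA$ as well. A commutator $[t,d]$ is linear in the $d$'s,
so $\cA$ contains every monomial in the $t$'s and $d$'s that is even in the $d$'s.
Thus $\cA$ is the commutant of $\sigma$, and its only nontrivial invariant subspaces
are the two eigenspaces of $\sigma$.

By ($*$), a traceless Hermitean ground state must now commute with $\sigma$, and if
it is supported in one eigenspace it vanishes. For any Hermitean ground state $c$,
the ground state $c-\sigma c\sigma$ is traceless and anticommutes with $\sigma$, so
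it is zero. Every ground state is therefore block diagonal. Its two blocks
$(c\pm\sigma c)/2$ lie in the ground state space, and each is determined by its
trace. A permutation of the first family acts as $c\mapsto\pi c\pi^\dagger$, with
$\pi$ commuting with $\sigma$. It preserves both traces, and so it fixes every
ground state. By the exchange symmetry the permutations of the second family also
fix every ground state. In particular $\sigma c=c$. Only one block survives, and (I)
is proved.

The same argument gives the quantum numbers on a torus with sides at least $4$.
Weaken the diagonal bonds by a factor $J\in[0,1)$. The hamiltonian keeps the form
(\ref{matrix}), with multiples of the single spins of the first column among the
$t_k$. Rule (B) now produces $\bs_q+J\bs_{q'}$ and $J\bs_q+\bs_{q'}$ for each block
$\{q,q'\}$ of the next column, and hence both spins. So the ground state is unique
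for all $J\in[0,1]$, and its symmetry eigenvalues are those of the square lattice at
$J=0$. By Marshall's sign rule \cite{Mar,LM} these are $1$ or $(-1)^{2s\Lambda/2}$,
and $\Lambda$ is a multiple of $4$. The ground state is therefore invariant under
every symmetry of the checkerboard.

We turn to the susceptibility, and from now on the lattice is a torus. Let
$Z=\Tr e^{-\beta H}$, let $\la\cdot\ra$ be the thermal expectation, and write
$O(\tau)=e^{-\tau H}Oe^{\tau H}$. The response of $\la s_p^3\ra$ to a field at $q$
is the real symmetric matrix
\begin{equation}
G_{pq}=\int_0^\beta\la s_p^3\,s_q^3(\tau)\ra\,d\tau,\qquad
\chi=\frac1\Lambda\sum_{p,q}G_{pq}.
\end{equation}
By rotation invariance $G_{pp}\le\beta\la(s_p^3)^2\ra=\beta\kappa$. The matrix $W$ is
positive semidefinite, and it has the eigenvalue $8$ on constant vectors. Its rank is
at most $\Lambda/2$, the number of boxes, and its trace is $2\Lambda$.

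(II) \emph{On every torus and at every $T>0$,}
\begin{equation}
\chi\le\frac1{8+\alpha},\quad\text{\emph{where}}\quad
\frac1\Lambda\tr\frac1{\alpha+W}=\beta\kappa,\quad\alpha>0 .
\label{spherical}
\end{equation}

The equation for $\alpha$ has exactly one positive solution, since $W$ has a kernel.
The bound is the susceptibility of the spherical, or infinite-component, model with
$\la(s_p^3)^2\ra=\kappa$, which was solved on this lattice by Canals and Garanin
\cite{CG}.

We shall derive (\ref{spherical}) from a matrix inequality: for every real $\mu$,
\begin{equation}
\Gamma\equiv(\mu+W)\,G\,(\mu+W)-W\ \ge\ (\mu+8)^2\chi-8 .
\label{Gamma}
\end{equation}
The usual infrared bound \cite{FSS,DLS}, which is what gives $1/8$, estimates $G$
from above. Here $G$ is estimated from below. For classical ferromagnets, related
monotonicity properties of the two-point function were drawn from reflection
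positivity by Sokal \cite{Sok}.

Given real numbers $f_p$, let $H_f$ be obtained from (\ref{H}) by replacing $s_p^3$
with $s_p^3-f_p$ and then adding $-\mu\sum f_ps_p^3$. Explicitly,
$H_f=H-\sum_p((\mu+W)f)_p\,s_p^3+\frac12f\cdot Wf$. Since $\la s_p^3\ra=0$,
\begin{equation}
\Tr e^{-\beta H_f}=Z\Bigl(1+\frac\beta2\,f\cdot\Gamma f+O(f^3)\Bigr).
\label{second}
\end{equation}
Write $f=u-\theta v$ with $u$ and $v$ supported in $L$. Then
\[
H_fc=h(u)\,c+c\,h(v)-\sum_kt_k(u)\,c\,t_k(v),
\]
where the Hermitean matrices $h(u)$ and $t_k(u)$ arise from $h$ and $t_k$ by the
same shift, and $h(u)$ includes the term $-\mu\sum u_ps_p^3$. We expand in the last
sum, as in \cite{DLS,FILS}. A term of the expansion is labelled by a \emph{word}
$w=((\tau_1,k_1),\dots,(\tau_n,k_n))$ with $0<\tau_1<\dots<\tau_n<\beta$. The map
$c\mapsto AcB^\dagger$ has trace $\tr A\;\overline{\tr B}$, and so
\begin{gather}
\Tr e^{-\beta H_f}=\int F_u(w)\,\overline{F_v(w)}\,dw,
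\label{words}\\
F_u(w)=\tr\bigl[e^{-\tau_1h}\,t_{k_1}e^{-(\tau_2-\tau_1)h}\cdots
t_{k_n}e^{-(\beta-\tau_n)h}\bigr].\nonumber
\end{gather}
In the second line $h$ and $t_k$ stand for $h(u)$ and $t_k(u)$, and $\int dw$
includes the sums over $n$ and over the labels.

Take $f=\epsilon u-\epsilon'\theta u$ and apply
$\partial_\epsilon\partial_{\epsilon'}$ at zero. In (\ref{words}) the result is a
squared norm, while in (\ref{second}) it is $-\beta Z\,u\cdot\Gamma\theta u$. Hence
\begin{equation}
u\cdot\Gamma\,\theta u\le0\qquad\text{for all $u$ supported in $L$.}
\label{RP}
\end{equation}
Let $\gamma$ be the lowest eigenvalue of $\Gamma$, and put
$Q(f)=f\cdot(\Gamma-\gamma)f\ge0$. Since $\Gamma$ commutes with $\theta$, for $u$ and
$v$ supported in $L$ we have
\begin{multline*}
Q(u+\theta v)-\tfrac12Q(u+\theta u)-\tfrac12Q(v+\theta v)\\
=-(u-v)\cdot\Gamma\,\theta(u-v)\ \ge\ 0 .
\end{multline*}
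So a null vector of $Q$ remains one if either half is replaced by the mirror image of
the other.

On the torus there is a mirror between any two adjacent columns, and between any two
adjacent rows. Start from a null vector with $f_p\ne0$. By reflecting we can double
the number of consecutive columns that are copies of the column of $p$, until all
columns are. Doing the same with the rows gives a nonzero constant null vector. Thus
$\gamma$ is the eigenvalue of $\Gamma$ on constants, which is $(\mu+8)^2\chi-8$. This
proves (\ref{Gamma}).

Now put $\mu=\alpha$ and $\delta=(\alpha+8)^2\chi-(\alpha+8)$. Then (\ref{Gamma})
reads $G\ge(\alpha+W)^{-1}+\delta\,(\alpha+W)^{-2}$. Since
$\tr G\le\Lambda\beta\kappa=\tr(\alpha+W)^{-1}$, we must have $\delta\le0$, which is
(\ref{spherical}).

To obtain (\ref{explicit}), note that half of the eigenvalues of $W$ can be taken to
be zero, and that the other half then have mean $4$. By convexity,
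$2\beta\kappa\ge1/\alpha+1/(\alpha+4)$, and we solve this for $\alpha$. The bound
(\ref{explicit}) contains both
\begin{equation}
\chi\le\frac{\kappa}{T+6\kappa}\qquad\text{and}\qquad
\chi\le\frac1{8+T/2\kappa}.
\end{equation}
The first is the Curie--Weiss law. The true susceptibility is
$\beta\kappa-6\beta^2\kappa^2+O(\beta^3)$, so at high temperature the bound is exact
in its first two terms.

At low temperature the weak point of this argument is the estimate
$G_{pp}\le\beta\kappa$, which allows the modes in the kernel of $W$ to follow a Curie
law. We now show that local combinations of neighboring spins do not. The map
$\Theta$ is the reflection combined with time reversal,
$\Theta\bs_p\Theta=-\bs_{\theta p}$. Let $X$ be a Hermitean operator on finitely many
sites, in a fixed position relative to a mirror line, and put
\[
Y=X-\Theta X\Theta,\qquad g(\tau)=\la Y\,Y(\tau)\ra .
\]
The function $g$ is nonnegative and convex, with $g(\tau)=g(\beta-\tau)$, so it
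decreases on $[0,\beta/2]$. The susceptibility of $Y$ is $2\int_0^{\beta/2}g$.

(III) \emph{There are constants $C$, $\nu$ and $L_0$, depending only on $X$ and $s$,
such that on all tori with sides at least $L_0$, and for all $0<\tau\le\beta/2$,}
\begin{equation}
\int_0^\tau g(\tau')\,d\tau'\ \le\ C\ln^\nu(2+\tau).
\label{decay}
\end{equation}
\emph{For $X=s_p^3$ with $p$ next to the mirror, one can take $L_0=6$ and $\nu=16$.}

A zero mode would make the left side grow linearly in $\tau$. Letting
$\beta\to\infty$ in (\ref{decay}), we see that $Y$, applied to the ground state, has
spectral weight $O(\epsilon\ln^\nu(1/\epsilon))$ at excitation energies below
$\epsilon\ll1$, whatever the volume. Two adjacent reflections compose to a
translation, so (\ref{decay}) also holds for the difference between any local
observable and its translate by two lattice spacings. In this sense a Curie law can
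only come from order of period two.

In the proof, $C$ denotes constants that depend only on $X$ and $s$. The idea is to
represent $Y$, approximately, by an anti-Hermitean operator on the space of words.

Let $t_k$ now denote the operator $c\mapsto t_kc$, and let
$\tilde t_k=\Theta t_k\Theta$. Rules (A) and (B) are polynomial identities, and they
hold with $H$ in place of $h$ if $\mathbf V_p$ includes the neighbors on both sides
of the mirror. Running the induction on both sides shows that $X$ is a linear
combination of monomials
\begin{equation}
(\ad_H^{j_1}O_1)\cdots(\ad_H^{j_n}O_n),\qquad O_i\in\{t_k,\tilde t_k\},
\label{monomial}
\end{equation}
where $\ad_HO=[H,O]$. The expression involves only boxes near $X$ and is the same on
all large tori. We may drop a constant term, as it does not contribute to $Y$. Put
$d=\sum j_i$, and let $r$ be the largest value of $n+2d$ that occurs. For $X=s_p^3$
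next to the mirror, (\ref{PQ}) and (\ref{single}) give $n=4$, $d=2$ and $r=8$, as
soon as the sides are at least $6$.

First we replace the commutators by averages over time. A commutator with one box adds
at most three sites to the support, each site lies in two boxes, and
$\|\bS_x^2\|=4s(4s+1)$. This gives the standard estimate \cite{Rob}
$\|\ad_H^jO_i\|\le j!\,\rho^{-j}\|O_i\|$, with $1/\rho=24s(4s+1)$. Fix $\ell=\rho/4$
and $\eta=\ell/r$. As a function of the increments $z_i=\tau_i-\tau_{i-1}$, with
$\tau_0=0$, the product
\[
\Phi=O_1(\tau_1)\cdots O_n(\tau_n)
\]
is analytic and bounded by $C$ on the polydisc $|z_i|\le2\eta$. The monomial
(\ref{monomial}) is a fixed linear combination of its derivatives of order $d$ at
$z=0$.

For a polynomial $R$ of degree at most $m$ on $[0,\eta]$, the Legendre expansion gives
$\|R\|_\infty\le(m+1)\eta^{-1/2}\|R\|_2$. Markov's inequality gives
$\|R'\|_\infty\le2m^2\eta^{-1}\|R\|_\infty$. So for $j\le d$ there is a function on
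$[0,\eta]$, with $L^2$ norm at most $Cm^{2j+1}$, whose integral against every such $R$
is $R^{(j)}(0)$. We take products of these functions in the variables $z_i$, with
$m\ge r$. On $[0,\eta]^n$, Cauchy's estimates show that $\Phi$ differs from its Taylor
polynomial of degree $m$ in each variable by at most $C2^{-m}$. We thus obtain for
each monomial a kernel $\zeta$, supported in $0<\tau_1<\dots<\tau_n<\ell$, such that
\begin{gather}
\hat X=\sum\int\zeta(\tau_1,\dots,\tau_n)\,O_1(\tau_1)\cdots O_n(\tau_n)\,d^n\tau,
\nonumber\\
\|\zeta\|_2\le Cm^r,\qquad\|\hat X-X\|\le Cm^r2^{-m}.
\label{approx}
\end{gather}
The sum runs over the monomials, whose coefficients are absorbed in $\zeta$.

Next, $L^2(dw)$ is a bosonic Fock space, and by (\ref{words}) the vector $F=F_0$ has
$\|F\|^2=Z$. (It is a continuous matrix product state \cite{VC}.) The annihilation
operator $a_k(\tau)$ evaluates $F$ on the word with the letter $(\tau,k)$ added, that
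is, it inserts $t_k$ at time $\tau$. Associate $\phi_i=a_k$ with $O_i=t_k$, and
$\phi_i=a_k^\dagger$ with $O_i=\tilde t_k$. Summing the expansion (\ref{words})
between the insertions gives, for ordered times in $[0,\beta]$,
\begin{equation}
(F,\,{:}\phi_1(\tau_1)\cdots\phi_n(\tau_n){:}\,F)
=Z\,\la O_1(\tau_1)\cdots O_n(\tau_n)\ra ,
\label{fock}
\end{equation}
where the colons denote normal ordering. The formula also holds when an $a$ and an
$a^\dagger$ have the same time, since $t_k$ and $\tilde t_{k'}$ commute. By
H\"older's inequality for traces, the right side is at most $Z\prod\|O_i\|$ in
absolute value. In particular $F$ is in the domain of every power of the number
operator.

Let $K_0$ be the Fock space operator obtained from $\hat X$ by replacing each product
$O_1\cdots O_n$ with ${:}\phi_1\cdots\phi_n{:}$. Let $K_j$ be its translate to the
time window $[j\ell,(j+1)\ell]$, for $0\le j<N$ and $N\ell\le\beta$. The adjoint
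$K_j^\dagger$ corresponds in the same way to $\Theta\hat X\Theta$. So the
anti-Hermitean operator $B_j=K_j-K_j^\dagger$ corresponds to
$\hat Y=\hat X-\Theta\hat X\Theta$. Operators in different windows commute, and their
product is therefore normal ordered. For $i<j$, (\ref{fock}), (\ref{approx}) and
H\"older's inequality give
\begin{align}
Z^{-1}(F,B_iB_jF)&=\la\hat Y(i\ell)\,\hat Y(j\ell)\ra\nonumber\\
&=g((j-i)\ell)+O(m^r2^{-m}).
\label{off}
\end{align}

To treat a single window, let $\cN$ count the letters in it whose labels occur in
(\ref{monomial}). A normal ordered monomial of degree $n$ with kernel $\zeta$ has norm
at most $\|\zeta\|_2(\cN+n)^{n/2}$ on each eigenspace of $\cN$, by the Schwarz
inequality. The factorial moments of $\cN$ in $F$ are integrals of (\ref{fock}) over
the window, so each of the finitely many that we need is at most $CZ$. Hence
\begin{equation}
\|B_jF\|^2\le C\,m^{2r}Z .
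\label{diag}
\end{equation}

Because the $B_j$ are anti-Hermitean,
\[
0\le\Bigl\|\sum_jB_jF\Bigr\|^2=\sum_j\|B_jF\|^2-2\sum_{i<j}(F,B_iB_jF).
\]
Insert (\ref{off}) and (\ref{diag}), use $g(0)\le\|Y\|^2$, and choose
$m=r+\lceil\log_2N\rceil$. The result is
\begin{equation}
\sum_{i,j=0}^{N-1}g(|i-j|\ell)\le CNm^{2r}+CN^2m^r2^{-m}\le C'Nm^{2r}.
\end{equation}
For $\tau<\ell$ the claim (\ref{decay}) is trivial. Otherwise take
$N=2\lfloor\tau/\ell\rfloor$. Each value $|i-j|\le N/2$ occurs at least $N$ times, and
$g$ is nonnegative and decreases on $[0,\tau]$. So the left side is at least
$(N/\ell)\int_0^\tau g$. This proves (III), with $\nu=2r$.

We can now derive (\ref{log}). Put $\mu=1/\chi-8$, which is positive by (II). For this
value (\ref{Gamma}) becomes
\begin{equation}
G\ge(\mu+W)^{-1}.
\end{equation}
Let $p$ be next to the mirror, and let $f$ be $1$ at $p$ and $\theta p$ and zero
elsewhere. Then $f\cdot Gf$ is the susceptibility of $Y=s_p^3+s_{\theta p}^3$, which is
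at most $C\ln^{16}(2+\beta)$ by (III). One of the two unshaded squares at $p$ does not
contain $\theta p$. Let $\varphi$ take the values $\pm1$ alternately around this square
and vanish elsewhere. Its sum over each box is zero, so $W\varphi=0$. Consequently
\[
C\ln^{16}(2+\beta)\ \ge\ f\cdot(\mu+W)^{-1}f\ \ge\
\frac{(f\cdot\varphi)^2}{\mu\,|\varphi|^2}=\frac1{4\mu},
\]
which is (\ref{log}).

The arguments are not confined to the uniform checkerboard. When the direction along
the mirror is not short, the proof of (I) allows the spins and the positive strengths
of the boxes to vary in any mirror symmetric way. The proof of (\ref{spherical})
applies unchanged to the nearest neighbor antiferromagnet on an even torus in $D$
dimensions, with the bonds as boxes and with $4D$ in place of $8$.

Several questions remain. One would like to have (\ref{log}) without the logarithm, so
that $\chi$ stays below $1/8$ by an amount that depends only on $s$. We have not been
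able to prove this. The loss occurs in (\ref{approx}), where a product of operators at
equal times is recovered from products at different times. We also have no gap that is
uniform in the volume, and none is expected if the plaquette order of \cite{FMSL} is
present. Neither (I) nor (III) shows that the residual entropy per site vanishes.
Finally, the mirror planes of the three-dimensional pyrochlore lattice contain sites,
and our results do not extend to it.

\end{document}
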